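# Approximate nondeterministic degree is polynomially related to decision tree depth

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $N_\varepsilon(f)$ be the least degree of a real polynomial $p$ with $|p|\le\varepsilon$ on $f^{-1}(0)$ and $|p|\ge 1$ on $f^{-1}(1)$. For $\varepsilon=0$, the larger of $N_\varepsilon(f)$ and $N_\varepsilon(\neg f)$ is the rational degree of $f$. We prove that every total Boolean function satisfies

$$D(f)\le \frac{8}{(1-\varepsilon)^3}\,\max\{N_\varepsilon(f),N_\varepsilon(\neg f)\}^6\qquad(0\le\varepsilon<1),$$

where $D$ is decision tree depth. This proves the approximate nondeterministic degree conjecture of Kothari, Kovacs-Deak, Wang and Yang, which is the robust form of Fortnow's rational degree problem. It shows that $\mathsf{SBQP}\cap\mathsf{coSBQP}=\mathsf{P}$ for total functions in the query model.

The same argument gives a structure theorem: a function of large decision tree depth either has large sign degree or projects onto a large AND or OR.

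By a second argument we prove $D(f)=O(N_\varepsilon(f)^2\operatorname{ndeg}(\neg f))$, which for fixed $\varepsilon>0$ is tight up to a logarithmic factor. In particular $D(f)\le 5\operatorname{rdeg}(f)^3$, removing the logarithm from the best known bound.

## 1. Introduction

### 1.1 Background

Throughout, $f:\{0,1\}^n\to\{0,1\}$ is a total function. Its rational degree $\operatorname{rdeg}(f)$ is the least $d$ such that $f=p/q$ on the cube for polynomials $p,q$ of degree at most $d$. Its nondeterministic degree $\operatorname{ndeg}(f)$ is the least degree of a polynomial that is nonzero exactly on $f^{-1}(1)$. It is standard that

$$\operatorname{rdeg}(f)=\max\{\operatorname{ndeg}(f),\operatorname{ndeg}(\neg f)\}.$$

Fortnow asked whether rational degree is polynomially related to degree [NS94]. De Wolf conjectured the stronger bound $D(f)=O(\operatorname{ndeg}(f)\operatorname{ndeg}(\neg f))$ [dW03]. Iyer et al. [IJK+23] answered Fortnow's question for symmetric functions, unate functions and several classes of read-once formulas. Kothari, Kovacs-Deak, Wang and Yang [KKWY26] answered it in general, proving

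$$D(f)=O\big(\operatorname{ndeg}(f)^{3/2}\operatorname{ndeg}(\neg f)^{3/2}\log n\big),\qquad \deg(f)=\widetilde O(\operatorname{rdeg}(f)^3).\tag{1}$$

These are the best previous bounds, and de Wolf's conjecture is open [RS26].

The proof of (1) needs exact zeros. It follows the maximal monomials of a nondeterministic polynomial, and an arbitrarily small perturbation can change those monomials completely. This raises the question of whether the theorem survives errors.

For $0\le\varepsilon<1$, call $p$ an *$\varepsilon$-nondeterministic polynomial* for $f$ if

$$|p(x)|\le\varepsilon\ \text{ when } f(x)=0,\qquad |p(x)|\ge1\ \text{ when } f(x)=1.$$

Let $N_\varepsilon(f)$ be the least degree of such a polynomial, so that $N_0=\operatorname{ndeg}$. There is no upper bound on $|p|$ over the 1-inputs. For constant $\varepsilon>0$, this measure is the one-sided approximate degree up to constant factors. In particular, $N_{1/2}(f)$ and $N_{1/2}(\neg f)$ are at most the approximate degree $\widetilde{\deg}(f)$.

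**Conjecture** ([KKWY26]; see also [PP26]). For every constant $0<\varepsilon<1$ and every total $f$,
$$\widetilde{\deg}(f)\le\operatorname{poly}(N_\varepsilon(f),N_\varepsilon(\neg f)).$$

Pednekar and Podder [PP26] proved the conjecture for several classes of functions. With $M=\max\{N_\varepsilon(f),N_\varepsilon(\neg f)\}$, they obtained:

- $\widetilde{\deg}(f)=O(M^4)$ for monotone and unate functions;
- $D(f)=O(M^6)$ for symmetric functions and for functions of bounded alternation;
- $D(f)=O(M^{6k})$ for $k$-uniform hypergraph properties;
- a polynomial bound for read-$k$ DNFs with $k$ constant.

To our knowledge, no polynomial bound was known for general $f$.

### 1.2 Results

We prove the conjecture for all functions, with the larger quantity $D(f)$ on the left.

**Theorem 1.** Let $0\le\varepsilon<1$, $a=N_\varepsilon(f)$ and $b=N_\varepsilon(\neg f)$. Then

$$\widetilde{\deg}(f)\le\deg(f)\le D(f)\le\frac{8}{(1-\varepsilon)^3}\;a^2\,b^2\,\min\{a,b\}^2 .$$

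The bound does not depend on $n$ or on how large the two polynomials become. It remains polynomial when the gap $1-\varepsilon$ is inverse polynomial. Its special cases include the answer to Fortnow's question and the bound $D(f)=O(\widetilde{\deg}(f)^6)$ of Beals et al. [BBC+01].

Behind Theorem 1 is a structural fact. A *projection* of $f$ is a function of new variables $t_1,\dots,t_m$, obtained by replacing each $x_i$ by $0$, $1$, some $t_j$, or some $1-t_j$.

For nonconstant $f$ and $v\in\{0,1\}$, let $\tau_v(f)$ be the largest $m$ such that some $m$-variable projection of $f$ equals $v$ at $0^m$ and $1-v$ everywhere else. Thus $\tau_1(f)$ is the size of the largest AND onto which $f$ projects, and $\tau_0(f)$ is the size of the largest OR.

The *sign degree* $\deg_\pm(f)$ is the least degree of a polynomial that is positive on $f^{-1}(1)$ and negative on $f^{-1}(0)$.

**Theorem 2.** For every nonconstant $f$,

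$$\max\{\deg_\pm(f),\tau_0(f),\tau_1(f)\}\ \le\ D(f)\ \le\ 2\deg_\pm(f)^2\,\big(\tau_0(f)^2+\tau_1(f)^2\big).$$

So, up to polynomial factors, AND and OR are the only reasons that sign degree can fall far below decision tree depth. None of the three parameters can be dropped, as parity, OR and AND show. Iyer et al. had found large AND or OR subfunctions in read-once threshold formulas [IJK+23, Appendix B].

When one of the two polynomials is exact, we get a sharper bound.

**Theorem 3.** For every $f$ and every $0\le\varepsilon<1$,

$$\text{(a)}\quad D(f)\le\frac{\pi^2}{2(1-\varepsilon)}\,N_\varepsilon(f)^2\operatorname{ndeg}(\neg f),$$

$$\text{(b)}\quad D(f)\le\frac{\pi^2}{2}\,\deg_\pm(f)^2\big(\operatorname{ndeg}(f)+\operatorname{ndeg}(\neg f)\big).$$

In particular,

$$D(f)\le\frac{\pi^2}{2}\operatorname{ndeg}(f)\operatorname{ndeg}(\neg f)\min\{\operatorname{ndeg}(f),\operatorname{ndeg}(\neg f)\}\le5\operatorname{rdeg}(f)^3.$$

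This removes the logarithms from (1). It also extends Midrijānis's bound $D(f)=O(\deg(f)^3)$ [Mid04] from degree to rational degree. Since $\operatorname{rdeg}\le\deg$, any further asymptotic improvement of $D(f)=O(\operatorname{rdeg}(f)^3)$ would improve his bound too. Section 6 shows that (a) is tight up to a logarithm for every fixed $\varepsilon>0$.

We do not settle de Wolf's conjecture. Nor do we determine the optimal exponent in Theorem 1, which for $D(f)$ and constant $\varepsilon>0$ lies between 4 and 6.

### 1.3 Ideas and credit

From [KKWY26] we take the idea of applying Markov's inequality at the point where a polynomial is largest. This gives every restriction of $f$ one input with a small certificate, or a small fractional certificate. The difficulty is to show that repeatedly querying such certificates makes progress. We give two new ways to do this.

For Theorems 1 and 2 we query certificates in rounds, as in [BBC+01, KKWY26]. The analysis in [BBC+01] extracts one sensitive block from each round. That is not enough here, because an unbounded polynomial such as $1-\sum_i x_i$ can have low degree and vanish at many neighbours of a point where it is nonzero. We observe that *every nonempty union* of the blocks is sensitive. The rounds therefore exhibit a complete AND or OR, and on that projection Markov's inequality applies again.

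For Theorem 3 we round fractional certificates to deterministic queries without any loss. Each variable accumulates fractional weight and is queried when its total reaches 1.

## 2. Polynomials at their peaks

The arguments in this section are known. We include them with the error parameter and constants that we need.

Write $z^B$ for $z$ with the bits in $B$ flipped. For a Boolean function $g$ we use the following terms.

- A set $B$ is a *sensitive block* of $g$ at $z$ if $g(z^B)\ne g(z)$. The maximum number of pairwise disjoint sensitive blocks at $z$ is $\operatorname{bs}_z(g)$.
- A *$v$-certificate* is an assignment to some variables that makes $g$ identically $v$. Its size is the number of assigned variables.
- A *fractional certificate* at $z$ is a vector $w\ge0$ with $w(B):=\sum_{i\in B}w_i\ge1$ for every sensitive block $B$ at $z$. Its weight is $\sum_iw_i$.

A *restriction* is a projection that only fixes variables. Projections do not increase $D$, $N_\varepsilon$ or $\deg_\pm$.

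Polynomials on the cube are taken to be multilinear, which does not increase their degree. A multilinear polynomial bounded by $h$ in absolute value on $\{0,1\}^n$ obeys the same bound on $[0,1]^n$.

Markov's inequality states that a univariate polynomial $P$ of degree at most $d$ with $|P|\le h$ on $[0,1]$ satisfies $|P'|\le2d^2h$ on $[0,1]$.

**Lemma 4.** Let $r$ be a polynomial of degree at most $d$ on $\{0,1\}^m$, and let $0\le\varepsilon<1$. Suppose that $r(0)=h>0$, that $|r|\le h$ on the cube, and that $r(e_j)\le\varepsilon h$ for every unit vector $e_j$. Then $m\le 2d^2/(1-\varepsilon)$.

*Proof.* Take $r$ multilinear and put $P(s)=r(s,\dots,s)$. Then $|P|\le h$ on $[0,1]$, and

$$P'(0)=\sum_{j=1}^m\big(r(e_j)-r(0)\big)\le-m(1-\varepsilon)h.$$

Markov's inequality gives $m(1-\varepsilon)h\le2d^2h$. ∎

A *peak* of a nonzero polynomial $p$ is a point of the cube at which $|p|$ is largest.

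**Lemma 5.** Let $z$ be a peak of a nonzero polynomial $p$ of degree at most $d$, and let $0\le\varepsilon<1$. Let $\mathcal B$ be a family of sets such that $p(z^B)/p(z)\le\varepsilon$ for every $B\in\mathcal B$.

1. $\mathcal B$ has at most $2d^2/(1-\varepsilon)$ pairwise disjoint members.
2. There is $w\ge0$ with $w(B)\ge1$ for all $B\in\mathcal B$ and $\sum_iw_i\le \pi^2d^2/(2(1-\varepsilon))$.

Part 2 adapts the bound on fractional block sensitivity of Kulkarni and Tal [KT16]. We use the composition with a promise-OR polynomial from [ABK21].

*Proof.* After negating variables and possibly negating $p$, we may assume that $z=0$ and $p(0)=h>0$.

For part 1, let $B_1,\dots,B_m\in\mathcal B$ be disjoint. Apply Lemma 4 to $r(t)=p(\sum_jt_j\mathbf 1_{B_j})$.

For part 2, linear programming duality shows that the least possible value of $\sum_iw_i$ is

$$Y=\max\Big\{\sum_{B\in\mathcal B}y_B:\ y\ge0,\ \sum_{B\ni i}y_B\le1\text{ for every }i\Big\}.$$

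Every member of $\mathcal B$ is nonempty, so the maximum is finite and is attained at a rational vector $y$. Let $L$ be a positive integer such that every $Ly_B$ is an integer. List each $B$ exactly $Ly_B$ times. This gives sets $B_1,\dots,B_m$ with $m=LY$, and each index $i$ lies in at most $L$ of them.

Put $\ell=\lceil\pi\sqrt L/2\rceil$ and $\delta=1-\cos(\pi/\ell)$. Then $\delta\le\pi^2/(2\ell^2)\le2/L$. With $T_\ell$ the Chebyshev polynomial of degree $\ell$, define

$$\phi(s)=\tfrac12\big(1-T_\ell(1-\delta s)\big).$$

We have $\phi(0)=0$, $\phi(1)=1$, and $0\le\phi\le1$ on $[0,L]$. For $t\in\{0,1\}^m$, set

$$r(t)=p\big(u_1(t),\dots,u_n(t)\big),\qquad u_i(t)=\phi\Big(\sum_{j:\,i\in B_j}t_j\Big).$$

The polynomial $r$ has degree at most $d\ell$. Since $u(t)\in[0,1]^n$, we have $|r|\le h$ on the cube. Also $r(0)=h$ and $r(e_j)=p(\mathbf 1_{B_j})\le\varepsilon h$. Lemma 4 gives

$$LY\le \frac{2d^2\ell^2}{1-\varepsilon}.$$

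Let $L\to\infty$ through admissible values. Then $\ell^2/L\to\pi^2/4$, which proves the claim. ∎

**Corollary 6.** Let $g$ be a nonconstant restriction of $f$.

1. $g$ has a 1-input $z$ with $\operatorname{bs}_z(g)\le 2N_\varepsilon(f)^2/(1-\varepsilon)$ and with a fractional certificate of weight at most $\pi^2N_\varepsilon(f)^2/(2(1-\varepsilon))$.
2. $g$ has an input $z$ with $\operatorname{bs}_z(g)\le2\deg_\pm(f)^2$ and with a fractional certificate of weight at most $\pi^2\deg_\pm(f)^2/2$.

*Proof.* For part 1, restrict an optimal $\varepsilon$-nondeterministic polynomial for $f$ to obtain a polynomial $p$ for $g$. Let $z$ be a peak of $p$. Since $g$ has a 1-input, $|p(z)|\ge1>\varepsilon$, so $g(z)=1$. Every sensitive block $B$ at $z$ satisfies $|p(z^B)|\le\varepsilon\le\varepsilon|p(z)|$. Apply Lemma 5.

For part 2, restrict an optimal sign-representing polynomial and take a peak $z$. Flipping a sensitive block changes the sign, so Lemma 5 applies with $\varepsilon=0$. ∎

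**Corollary 7.** For nonconstant $f$,

$$\tau_1(f)\le\frac{2N_\varepsilon(f)^2}{1-\varepsilon},\qquad\tau_0(f)\le\frac{2N_\varepsilon(\neg f)^2}{1-\varepsilon}.$$

*Proof.* Apply the projection that defines $\tau_1(f)$ to an optimal $\varepsilon$-nondeterministic polynomial for $f$. The resulting polynomial $r$ has $|r(0)|\ge1$ and $|r(t)|\le\varepsilon$ for all $t\ne0$. Lemma 4 applies to $r$ or to $-r$. The second bound is the first one applied to $\neg f$. ∎

## 3. Proofs of Theorems 1 and 2

The first lemma is Nisan's certificate argument [Nis91], stated in terms of $\tau$.

**Lemma 8.** Let $g$ be a nonconstant restriction of $f$, and let $g(z)=v$. Then $g$ has a $v$-certificate of size at most $\operatorname{bs}_z(g)\,\tau_{1-v}(f)$.

*Proof.* Let $B$ be an inclusion-minimal sensitive block at $z$. Fix the variables outside $B$ according to $z$. In the remaining subcube, $z^B$ is the only point with value $1-v$. Hence $|B|\le\tau_{1-v}(f)$.

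Take a maximal family of pairwise disjoint minimal sensitive blocks at $z$, and let $S$ be its union. Then $|S|\le\operatorname{bs}_z(g)\,\tau_{1-v}(f)$.

Suppose some $x$ agrees with $z$ on $S$ and has $g(x)\neq v$. The positions where $x$ and $z$ differ then contain a minimal sensitive block disjoint from $S$, which contradicts maximality. So $z|_S$ is a $v$-certificate. ∎

Consider the following procedure, with any rule for choosing the certificates.

> Let $g$ be the restriction of $f$ given by the answers so far. If $g$ is constant, output its value. Otherwise choose a certificate of $g$, query all of its variables, and repeat.

Each round queries at least one new variable, so the procedure terminates and computes $f$. Call a round a *$v$-round* if it uses a $v$-certificate.

**Lemma 9.** On every input, the number of $v$-rounds is at most $\tau_{1-v}(f)$.

*Proof.* Fix a run, and suppose that its $v$-rounds are rounds $r_1<\dots<r_m$, where $m\ge1$. Let $\sigma_j:S_j\to\{0,1\}$ be the certificate chosen in round $r_j$. The variables of $S_j$ are unqueried when that round starts, so $S_1,\dots,S_m$ are pairwise disjoint.

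The restriction at the start of round $r_m$ is nonconstant. We can therefore choose $y\in\{0,1\}^n$ that agrees with every answer received before round $r_m$ and has $f(y)=1-v$. Define

$$B_j=\{i\in S_j:\ y_i\ne\sigma_j(i)\}.$$

For $t\in\{0,1\}^m$, let $x(t)$ be obtained from $y$ by flipping every block $B_j$ with $t_j=1$. The blocks are disjoint, so $t\mapsto f(x(t))$ is a projection of $f$. Its value at $0^m$ is $1-v$.

Now let $t\ne0^m$, and let $j$ be the *least* index with $t_j=1$. The point $x(t)$ differs from $y$ only inside $S_j\cup\dots\cup S_m$. None of these variables was queried before round $r_j$. Hence $x(t)$ agrees with every answer received before round $r_j$.

The point $x(t)$ also agrees with $\sigma_j$ on $S_j$. Since $\sigma_j$ is a $v$-certificate for the restriction at the start of round $r_j$, we conclude that $f(x(t))=v$.

The projection thus equals $1-v$ at $0^m$ and $v$ everywhere else. So $m\le\tau_{1-v}(f)$. ∎

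**Proof of Theorem 1.** The first two inequalities are standard, and we may assume that $f$ is nonconstant. By Corollary 6(1) and Lemma 8, every nonconstant restriction of $f$ has a 1-certificate of size at most

$$\frac{2a^2}{1-\varepsilon}\,\tau_0(f).$$

Use such a certificate in every round. By Lemma 9 there are at most $\tau_0(f)$ rounds. Corollary 7 now gives

$$D(f)\le\frac{2a^2}{1-\varepsilon}\,\tau_0(f)^2\le\frac{8a^2b^4}{(1-\varepsilon)^3}.$$

The same argument for $\neg f$ gives $D(f)\le 8a^4b^2/(1-\varepsilon)^3$. The smaller of these two bounds is the one claimed. ∎

**Proof of Theorem 2.** For the lower bound, $\deg_\pm(f)\le\deg(f)\le D(f)$. Also, projections do not increase $D$, and AND and OR on $m$ bits have decision tree depth $m$.

For the upper bound, apply Corollary 6(2) and Lemma 8. Every nonconstant restriction has, for some value $v$, a $v$-certificate of size at most $2\deg_\pm(f)^2\tau_{1-v}(f)$. Use such a certificate in every round. By Lemma 9, the $v$-rounds together make at most $2\deg_\pm(f)^2\tau_{1-v}(f)^2$ queries. Sum over $v\in\{0,1\}$. ∎

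## 4. Proof of Theorem 3

Identify a multilinear monomial with its set of variables. A monomial of $q$ is *maximal* if no other monomial of $q$ contains it. The following observation is due to Nisan and Smolensky (see [BdW02]), and appears in this form in [KKWY26].

**Lemma 10.** Let $q$ be nonzero exactly on $g^{-1}(1-v)$, and let $g(z)=v$. Then every maximal monomial $M$ of $q$ contains a sensitive block of $g$ at $z$.

*Proof.* Fix the variables outside $M$ according to $z$. By maximality, the coefficient of $M$ does not change. The restricted polynomial is therefore nonzero at some Boolean point. That is, $q(z^B)\ne0$ for some $B\subseteq M$, and then $g(z^B)=1-v$. ∎

The next lemma turns fractional certificates into a decision tree at no extra cost. The corresponding step in [KKWY26] loses a factor of $\log n$.

**Lemma 11.** Let $V\subseteq\{0,1\}$ and $k\ge0$. For each $v\in V$, let $q_v$ be a multilinear polynomial that is nonzero exactly on $f^{-1}(1-v)$. Suppose that every nonconstant restriction $g$ of $f$ has an input $z$ with $g(z)\in V$ and a fractional certificate at $z$ of weight at most $k$. Then

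$$D(f)\le k\sum_{v\in V}\deg(q_v).$$

*Proof.* For a vector $c\ge0$, define the weighted degree

$$\deg_c(q)=\max\{c(M):M\text{ is a monomial of }q\},$$

with $\deg_c(0)=0$. Because $c\ge0$, the maximum for a nonzero $q$ is attained at a maximal monomial.

Let $g$ be a restriction of $f$ with free variable set $U$, and let $q_v^g$ be the corresponding restriction of $q_v$. For $c\in[0,1]^U$, put

$$\Phi(g,c)=k\sum_{v\in V}\deg_c(q_v^g)+\sum_{i\in U}(1-c_i).$$

We prove by induction on $|U|$ that

$$D(g)\le\Phi(g,c)\quad\text{for every }c\in[0,1]^U.\tag{2}$$

The lemma is the case $g=f$ and $c=(1,\dots,1)$.

If $g$ is constant, (2) holds because $\Phi\ge0$. Otherwise take $z$ and a fractional certificate $w$ as in the hypothesis, and let $v=g(z)$. Since $g$ is nonconstant, $w\ne0$ and $q_v^g\neq0$. Let $\theta\ge0$ be the largest number for which

$$c':=c-\theta w\ge0.$$

Then $c'\in[0,1]^U$, and $c'_i=0$ for some $i\in U$.

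We first show that $\Phi(g,c')\le\Phi(g,c)$. By Lemma 10, every maximal monomial $M$ of $q_v^g$ satisfies $w(M)\ge1$. Hence

$$\deg_{c'}(q_v^g)\le\deg_c(q_v^g)-\theta.$$

If $V$ has a second element, the weighted degree of its polynomial does not increase, since $c'\le c$. So the first term of $\Phi$ falls by at least $k\theta$. The second term rises by $\theta\sum_jw_j\le k\theta$. This proves the inequality.

Now query the variable $x_i$ with $c'_i=0$. Let $g'$ be the restriction given by either answer, and let $c''$ be $c'$ without coordinate $i$. After a variable is fixed, every monomial of a polynomial is a subset of one of its former monomials. So no weighted degree increases. The second term of $\Phi$ loses the summand $1-c'_i=1$. By the induction hypothesis,

$$D(g')\le\Phi(g',c'')\le\Phi(g,c')-1\le\Phi(g,c)-1.$$

This holds for both answers, which proves (2). ∎

**Proof of Theorem 3.** We may assume that $f$ is nonconstant.

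For (a), apply Lemma 11 with $V=\{1\}$ and with $q_1$ an optimal nondeterministic polynomial for $\neg f$. Corollary 6(1) supplies $k=\pi^2N_\varepsilon(f)^2/(2(1-\varepsilon))$.

For (b), take $V=\{0,1\}$ and optimal nondeterministic polynomials for $f$ and $\neg f$. Corollary 6(2) supplies $k=\pi^2\deg_\pm(f)^2/2$.

The final statement follows from (a) with $\varepsilon=0$, applied to both $f$ and $\neg f$. ∎

Lemmas 10 and 11 hold for polynomials over any field. So (a) and (b) remain true when the quantities written $\operatorname{ndeg}$ are computed over an arbitrary field $\mathbb F$. For example,

$$D(f)\le\pi^2\deg_\pm(f)^2\deg_{\mathbb F}(f),$$

where $\deg_{\mathbb F}(f)$ is the exact degree of $f$ over $\mathbb F$.

## 5. Two consequences

### Quantum algorithms with small acceptance probability

**Corollary 12.** Let $0<\gamma\le1$. Suppose that for each $v\in\{0,1\}$ there are a number $\theta_v>0$ and a $T$-query quantum algorithm whose acceptance probability is

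- at least $\theta_v$ when $f(x)=v$, and
- at most $(1-\gamma)\theta_v$ when $f(x)\neq v$.

Then $D(f)\le512\,T^6/\gamma^3$.

*Proof.* The acceptance probability of a $T$-query quantum algorithm is a polynomial of degree at most $2T$ [BBC+01]. Dividing by $\theta_v$ shows that $N_{1-\gamma}(f)$ and $N_{1-\gamma}(\neg f)$ are at most $2T$. Apply Theorem 1. ∎

The case $\gamma=1/2$ is the acceptance condition of $\mathsf{SBQP}$. Hence a total function with polylogarithmic query complexity in both $\mathsf{SBQP}$ and $\mathsf{coSBQP}$ has a decision tree of polylogarithmic depth. This holds however small the thresholds $\theta_v$ are. The rational degree theorem of [KKWY26] is the case $\gamma=1$, in which an algorithm never accepts wrongly.

### Sign degree after one extra gate

We use the theorem of Minsky and Papert [MP69] that $\mathrm{AND}_m\circ\mathrm{OR}_{4m^2}$ has sign degree at least $m$. By negation, the same holds for $\mathrm{OR}_m\circ\mathrm{AND}_{4m^2}$. Theorem 2 extends this to arbitrary inner functions.

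**Corollary 13.** For every nonconstant $f$ and every $k\ge1$,

$$\max\{\deg_\pm(\mathrm{AND}_k\circ f),\ \deg_\pm(\mathrm{OR}_k\circ f)\}\ \ge\ \min\big\{k,\lfloor D(f)^{1/6}/2\rfloor\big\}.$$

*Proof.* Let $m$ be the right-hand side. If $\deg_\pm(f)\ge m$, we are done, because $f$ is a restriction of both compositions.

Otherwise $\tau_0(f)\ge4m^2$ or $\tau_1(f)\ge4m^2$. Indeed, if both were smaller, Theorem 2 would give $D(f)<64m^6\le D(f)$.

In the first case, $\mathrm{AND}_k\circ f$ projects onto $\mathrm{AND}_m\circ\mathrm{OR}_{4m^2}$. In the second, $\mathrm{OR}_k\circ f$ projects onto $\mathrm{OR}_m\circ\mathrm{AND}_{4m^2}$. ∎

## 6. Limits on improvement

Unless stated otherwise, $\varepsilon\in(0,1)$ is fixed in this section, and implied constants may depend on it.

### A single approximate polynomial cannot be made exact

One might try to deduce Theorem 1 from (1) by bounding $\operatorname{ndeg}(f)$ in terms of $N_\varepsilon(f)$. No such bound exists, even for total functions.

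**Proposition 14.** For infinitely many $n$ there is a total function $f$ on $n$ bits with $N_\varepsilon(f)=O(1)$ and $\operatorname{ndeg}(f)=\Omega(n)$.

*Proof.* Gallager [Gal63] showed that there are constants $\rho,\delta,\ell>0$ with the following property. For infinitely many $n$, some linear code $C\subseteq\mathbb F_2^n$ has dimension at least $\rho n$, has minimum distance at least $\delta n$, and is defined by parity checks on at most $\ell$ bits each. Let $f$ be $0$ exactly on $C\setminus\{0\}$.

Let $s(x)$ count the checks that $x$ violates. This is a real polynomial of degree at most $\ell$. Write $|x|$ for the Hamming weight, choose an integer $j$ with $(1-\delta)^j\le\varepsilon$, and put

$$p(x)=s(x)+(1-|x|/n)^j.$$

Then $p\ge1$ outside $C$ and at $0$, while $0\le p\le\varepsilon$ on $C\setminus\{0\}$. So $N_\varepsilon(f)\le\max\{\ell,j\}$.

Now let $q$ be a nondeterministic polynomial for $f$ of degree $d$. Its restriction to the group $C$ is a nonzero multiple of the indicator of $0$. All $|C|$ characters of $C$ therefore occur in the Fourier expansion of that restriction.

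On the other hand, $q$ is a linear combination of parities of at most $d$ bits, and each parity restricts to a single character of $C$. Thus $\sum_{i\le d}\binom ni\ge2^{\rho n}$, which forces $d=\Omega(n)$. ∎

### Theorem 3(a) is tight up to a logarithm

**Proposition 15.** For $r\ge2$ and $s\ge1$, the function $f=\mathrm{OR}_r\circ\mathrm{AND}_s$ satisfies

$$\deg(f)=D(f)=rs,\qquad\operatorname{ndeg}(\neg f)\le r,\qquad N_\varepsilon(f)=O\big(\sqrt{s\log r}\big).$$

*Proof.* We have $f=1-\prod_{j=1}^r\big(1-\prod_{i=1}^sx_{ji}\big)$, which has full degree $rs$. The polynomial $\prod_{j=1}^r\sum_{i=1}^s(1-x_{ji})$ has degree $r$ and is nonzero exactly when $f=0$.

The last bound uses the standard construction for sign-representing this function (see [KKWY26, Remark 1]). For $0<\eta\le1/3$, there is a polynomial $A$ of degree $O(\sqrt{s\log(1/\eta)})$ that approximates $\mathrm{AND}_s$ pointwise within $\eta$ [BCWZ99]. Take $\eta=\varepsilon/(2r)$ and

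$$p(x)=2\sum_{j=1}^rA(x_{j1},\dots,x_{js}).$$

Then $|p|\le\varepsilon$ on 0-inputs and $p\ge2-\varepsilon\ge1$ on 1-inputs. ∎

Write $M=\max\{N_\varepsilon(f),N_\varepsilon(\neg f)\}$. Taking $s=\lceil r^2/\log r\rceil$ gives $M=O(r)$ and $\deg(f)=\Omega(r^3/\log r)$.

So the quadratic bound on degree conjectured in [IJK+23] fails once one of the two polynomials is allowed a constant error. The same example rules out the corresponding version of de Wolf's conjecture. Any proof of $\deg(f)=O(\operatorname{rdeg}(f)^{3-c})$ with $c>0$ must use more than a constant gap on each side.

### The exponent and the hypotheses of Theorem 1

Raising a polynomial to a constant power shows that $M=O(\widetilde{\deg}(f))$. Summing indicators of certificates shows that $M\le C(f)$, the certificate complexity.

Ambainis et al. [ABB+17] give total functions with $D(f)\ge\widetilde{\deg}(f)^{4-o(1)}$. Bun and Thaler [BT17] give total functions with $\widetilde{\deg}(f)\ge C(f)^{2-o(1)}$. With Proposition 15, this leaves the following ranges.

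| Measure | Attained by some total functions | Upper bound for all total functions |
|---|---|---|
| $\widetilde{\deg}(f)$ | $M^{2-o(1)}$ | $O(M^6)$ |
| $\deg(f)$ | $M^{3-o(1)}$ | $O(M^6)$ |
| $D(f)$ | $M^{4-o(1)}$ | $O(M^6)$ |

Totality cannot be dropped. The promise problem of distinguishing $|x|\le n/3$ from $|x|\ge2n/3$ has $\frac12$-nondeterministic polynomials of degree 1 on both sides, yet it needs $\Omega(n)$ deterministic queries.

A polynomial dependence on $1/(1-\varepsilon)$ is also necessary. For majority on $2m-1$ bits, the linear polynomials $|x|/m$ and $(2m-1-|x|)/m$ work with $\varepsilon=1-1/m$, while $D=2m-1$.

## References

- **[ABB+17]** A. Ambainis, K. Balodis, A. Belovs, T. Lee, M. Santha, J. Smotrovs. Separations in query complexity based on pointer functions. *J. ACM* 64(5), 2017.
- **[ABK21]** A. Anshu, S. Ben-David, S. Kundu. On query-to-communication lifting for adversary bounds. *CCC* 2021.
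- **[BBC+01]** R. Beals, H. Buhrman, R. Cleve, M. Mosca, R. de Wolf. Quantum lower bounds by polynomials. *J. ACM* 48(4), 2001.
- **[BCWZ99]** H. Buhrman, R. Cleve, R. de Wolf, C. Zalka. Bounds for small-error and zero-error quantum algorithms. *FOCS* 1999.
- **[BdW02]** H. Buhrman, R. de Wolf. Complexity measures and decision tree complexity: a survey. *Theoret. Comput. Sci.* 288(1), 2002.
- **[BT17]** M. Bun, J. Thaler. A nearly optimal lower bound on the approximate degree of AC⁰. *FOCS* 2017.
- **[dW03]** R. de Wolf. Nondeterministic quantum query and communication complexities. *SIAM J. Comput.* 32(3), 2003.
- **[Gal63]** R. G. Gallager. *Low-Density Parity-Check Codes.* MIT Press, 1963.
- **[IJK+23]** V. Iyer, S. Jain, R. Kothari, M. Kovacs-Deak, V. M. Kumar, L. Schaeffer, D. Wang, M. Whitmeyer. On the rational degree of Boolean functions and applications. arXiv:2310.08004.
- **[KKWY26]** R. Kothari, M. Kovacs-Deak, D. Wang, R. Z. Yang. Rational degree is polynomially related to degree. arXiv:2601.08727.
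- **[KT16]** R. Kulkarni, A. Tal. On fractional block sensitivity. *Chicago J. Theoret. Comput. Sci.*, 2016.
- **[Mid04]** G. Midrijānis. Exact quantum query complexity for total Boolean functions. arXiv:quant-ph/0403168.
- **[MP69]** M. Minsky, S. Papert. *Perceptrons.* MIT Press, 1969.
- **[Nis91]** N. Nisan. CREW PRAMs and decision trees. *SIAM J. Comput.* 20(6), 1991.
- **[NS94]** N. Nisan, M. Szegedy. On the degree of Boolean functions as real polynomials. *Comput. Complexity* 4, 1994.
- **[PP26]** S. Pednekar, S. Podder. On the approximate non-deterministic degree of total Boolean functions. arXiv:2605.23336.
- **[RS26]** S. Rajagopalan, N. Saurabh. On non-deterministic representation of Boolean functions. arXiv:2611.11966.
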